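\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{Integral Points on Curves of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be integer polynomials of degree at most $d$ and height at
most $H$, such that $f(X)=g(Y)$ is an absolutely irreducible curve of positive
genus. We show that this curve has at most $(dH\log N)^c$ integral points of
size at most $N$, where $c$ is an absolute constant. The proof uses no
Mordell--Weil group, class group or unit group. As an application, the equation
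$\binom nk=\binom ml$, in all four unknowns, has at most $\exp(c\sqrt{\log x})$
non-trivial solutions with common value at most $x$.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ and $g$ be polynomials with integer coefficients, and let $C$ be the
affine curve
\begin{equation}\label{eqn:curve}
C:\quad f(X)=g(Y).
\end{equation}
Hyperelliptic and superelliptic models are special cases. If $C$ is absolutely
irreducible and has positive geometric genus, then it has finitely many
integral points by Siegel's theorem. For a given curve of small degree one can
often list them. Bugeaud, Mignotte, Siksek, Stoll and Tengely \cite{BMSST}
give a method for doing so on hyperelliptic curves with known Mordell--Weil
group, and use it to solve $\binom Y2=\binom X5$.

Several classical problems, however, concern infinitely many curves
\eqref{eqn:curve} at once, of unbounded degree. What matters then is how
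Siegel's theorem depends on the degree. Our main result is a bound in which
this dependence is polynomial. Throughout, $c$ denotes an effectively
computable absolute constant, not always the same one.

\begin{thm}\label{thm:main}
Let $f$ and $g$ have degree at most $d$ and integer coefficients of absolute
value at most $H$. Suppose that $f(X)-g(Y)$ is absolutely irreducible and that
$C$ has positive genus. Then, for $N\geq 3$, the number of integral points on
$C$ with $|X|,|Y|\leq N$ is at most
\[
(dH\log N)^{c}.
\]
\end{thm}

We apply the method to the equations
\begin{gather}
\binom nk=\binom ml,\qquad 2\leq k<l,\quad 2k\leq n,\quad 2l\leq m,
\label{eqn:binom}\\
(n)_k=(m)_l,\qquad 2\leq k<l,\quad k\leq n,\quad l\leq m,
\label{eqn:prod}
\end{gather}
where $(X)_k=X(X-1)\cdots(X-k+1)$ and all of $n$, $k$, $m$, $l$ are unknown.

\begin{thm}\label{thm:binom}
Let $x\geq 16$. Equation \eqref{eqn:binom} has at most $\exp(c\sqrt{\log x})$
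solutions with common value at most $x$. More generally, for every $s\geq 2$,
the number of integers $t\leq x$ having at least $s$ representations
$t=\binom nk$ with $2\leq k\leq n/2$ is at most
\[
(\log x)^{cs}\exp\bigl(c(\log x)^{1/s}\bigr).
\]
\end{thm}

\begin{thm}\label{thm:prod}
Let $x\geq 16$. Equation \eqref{eqn:prod} has at most $(\log x)^c$ solutions
with common value at most $x$.
\end{thm}

The identity $(n)_{n-1}=(n)_n$ shows that Theorem~\ref{thm:prod} is best
possible apart from the value of $c$. Theorem~\ref{thm:binom} falls short of
what is expected: we do not prove the conjectures of de Weger and Singmaster
recalled in Section~\ref{sec:history}.

Let us see what the existing methods give when the degree is large.
\begin{enumerate}
\item[(I)] For superelliptic curves, descent leads to unit equations. The
resulting bounds of Evertse and Silverman \cite{ES} are independent of $N$,
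but exponential in the degree.

\item[(II)] Quantitative forms of Faltings' theorem, such as that of Dimitrov,
Gao and Habegger \cite{DGH}, are exponential in the Mordell--Weil rank. For a
general curve, the bound for the rank given by descent is itself exponential
in the genus. Accordingly, R\'emond's explicit bound \cite{Remond} is doubly
exponential in the degree.

\item[(III)] The determinant method of Bombieri and Pila \cite{BP} can be made
polynomial in the degree \cite{CCDN}. It takes no account of the genus, and
its bound contains the factor $N^{1/d}$, which is necessary in genus zero.

\item[(IV)] The method of Corvaja and Zannier \cite{CZ} avoids the Jacobian
when there are at least three points at infinity. Otherwise it passes to an
unramified cover, which in general is defined only over a field of degree
exponential in the genus. The curve \eqref{eqn:curve} has a single point at
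infinity when the degrees of $f$ and $g$ are coprime.
\end{enumerate}
Effective height inequalities of Vojta's type have recently been announced by
OpenAI and by Alp\"oge; see the account in \cite[Section 1]{Mello}. We make no
use of them. Note that even a bound for $\log|X|$ polynomial in $d$ would leave
exponentially many candidates for the integral points.

Our method has two steps.
\begin{enumerate}
\item[(i)] As the genus is positive, there is a rational function $\phi$ on $C$
whose polar part at infinity belongs to no function regular elsewhere. We give
each integral point $P$ a third coordinate $W=\lceil\phi(P)\rceil$. Points for
which $W-\phi(P)$ lies in a given short interval are shown to lie on an
auxiliary curve in $(X,Y,W)$-space.
\item[(ii)] The choice of $\phi$ forces every such auxiliary curve to carry many
independent integer polynomials that grow slowly while $W-\phi$ is bounded.
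With these, the determinant method no longer loses a power of $N$.
\end{enumerate}
Geometrically, we lift the points to a non-trivial $\mathbb G_a$-torsor over
the complete curve; such torsors are familiar in transcendence theory as vector
extensions. The determinants are those of \cite{BP}. Step (i) has a precedent
in Elkies' search for small values of $|x^3-y^2|$ \cite{Elkies}, which
introduces an integer close to a multiple of $\sqrt x$ and localises the
remainder. In step (ii) we control an algebraic function by making it omit two
values, an idea taken from Binyamini and Novikov \cite{BN}.

Section~\ref{sec:history} recalls what is known about \eqref{eqn:binom} and
\eqref{eqn:prod}. Sections \ref{sec:norms}--\ref{sec:aux} construct $\phi$ and
the slowly growing polynomials. Steps (i) and (ii) are carried out in
Sections~\ref{sec:detI} and~\ref{sec:detII}, and lead to
Theorem~\ref{thm:R}, a refinement of Theorem~\ref{thm:main}. The three theorems
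above are deduced in Sections~\ref{sec:proofs} and~\ref{sec:pascal}.

\section{History of Equations \eqref{eqn:binom} and \eqref{eqn:prod}}
\label{sec:history}

Equation \eqref{eqn:binom} has an infinite family of solutions with $l=k+1$,
expressed by Fibonacci numbers, and a few sporadic solutions. De Weger
\cite{deWeger} conjectured that there are no others. The equation has been
solved for a handful of pairs $(k,l)$; see \cite[Section 2]{BMSST}. Singmaster
\cite{Singmaster} conjectured that the number of occurrences of an integer
$t>1$ in Pascal's triangle is bounded. Kane \cite{Kane} bounds this number by
$(\log t)^{1-o(1)}$, and Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and
Ter\"av\"ainen \cite{MRSTT} prove the conjecture in an interior region of the
triangle.

Leshem and Sayag \cite{LS} have recently estimated the number of repeated
entries up to $x$, by combining the bounds of Bombieri--Pila and R\'emond.
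The latter is of use only while $l$ is at most a power of $\log\log x$, and
beyond that point the former gives about $x^{1/(kl)}$. Our method remains of
use until $l$ is of order $\sqrt{\log x}$.

Equation \eqref{eqn:prod} was studied by MacLeod and Barrodale \cite{MB}. For
fixed $(k,l)$, both equations have finitely many solutions. This follows from
Siegel's theorem and the next lemma, which is contained in Theorems 2.1 and 2.2
of Beukers, Shorey and Tijdeman \cite{BST}.

\begin{lem}\label{lem:BST}
Let $2\leq k<l$ and let $\lambda$ be a positive rational number, with
$(k,l,\lambda)\neq(2,4,1/4)$. Then $(X)_k-\lambda(Y)_l$ is absolutely
irreducible and defines a curve of positive genus.
\end{lem}

\section{Norms and Weights}\label{sec:norms}

Until the end of Section~\ref{sec:detII} we fix integer polynomials
\[
f(X)=a\prod_{i=1}^k(X-\alpha_i),\qquad g(Y)=b\prod_{j=1}^l(Y-\beta_j),
\qquad a>0,\quad 2\leq k\leq l,
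\]
such that $f(X)-g(Y)$ is absolutely irreducible and $C$ has positive genus.
Let $\theta$ be the positive $k$th root of $a$, and let $\rad(a)$ be the
product of the primes dividing $a$. We assume that the $\theta\alpha_i$ are
algebraic integers, and that $R\geq 3$ satisfies
\begin{equation}\label{eqn:R}
l,\ |b|,\ \rad(a)\leq R,\qquad |\theta\alpha_i|\leq R^{l/k},\qquad
|\beta_j|\leq R
\end{equation}
for all $i$ and $j$. We then call the pair $(f,g)$ \emph{$R$-bounded}. Put
\[
\xi=\theta X,\qquad \rho=4R^2,\qquad \sigma=(4R\rho^l)^{1/k}.
\]

Let $A=\C[X,Y,Y^{-1}]/(f(X)-g(Y))$, a subring of the function field of $C$.
Each $u\in A$ is uniquely a finite sum
\[
u=\sum_{0\leq i<k}\ \sum_{j\in\Z}c_{ij}\,\xi^iY^j .
\]
The \emph{weight} of $\xi^iY^j$ is $il/k+j$, and $\wt(u)$ is the largest weight
of a monomial occurring in $u$. The \emph{norm} of $u$ is
\[
\|u\|=\sum|c_{ij}|\,\sigma^i\rho^j .
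\]
Write $u=u^++u^-$, where $u^+$ collects the terms with $j\geq 0$. Observe that
$\wt(u^-)<l$. We call $u$ \emph{integral} if every $c_{ij}$ is an algebraic
integer and every $c_{ij}\theta^i$ is rational. In that case $u^+$ is a
polynomial in $X$ and $Y$ with coefficients in $\Z$.

\begin{lem}\label{lem:norm}
The integral elements form a subring of $A$, and for $u,v\in A$ we have
\[
\wt(uv)\leq\wt(u)+\wt(v),\qquad \|uv\|\leq\|u\|\,\|v\|.
\]
If $P\in C(\C)$ and $\lambda=|Y(P)|/\rho\geq 1$, then
$|u(P)|\leq\|u\|\,\lambda^{\wt(u)}$.
\end{lem}
\begin{proof}
A product is brought to the standard form by repeated use of
\begin{equation}\label{eqn:rel}
\xi^k=g(Y)+\Bigl(\xi^k-\prod_{i=1}^k(\xi-\theta\alpha_i)\Bigr).
\end{equation}
This relation has algebraic integer coefficients, and it has rational
coefficients when written in terms of $X$. Its right-hand side has weight $l$.
Both $R/\rho$ and $R^{l/k}/\sigma$ are at most $1/(4R)$, so the norm of the
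right-hand side is at most
\[
R(\rho+R)^l+(\sigma+R^{l/k})^k-\sigma^k
\leq\Bigl(\tfrac54\exp(\tfrac14)-1\Bigr)\sigma^k<\sigma^k .
\]
The first assertions follow.

For the last it is enough to show that $|\xi(P)|\leq\sigma\lambda^{l/k}$.
Otherwise $|\xi(P)|=\sigma\mu^{l/k}$ with $\mu>\lambda$. The right-hand side of
\eqref{eqn:rel} would then have absolute value less than
$\sigma^k\mu^l=|\xi(P)|^k$ at $P$, which is absurd.
\end{proof}

For $0\leq i<k$ let
\[
a_i=\prod_{p\mid a}p^{\lceil i\ord_p(a)/k\rceil}.
\]
Then $a_i/\theta^i$ is a real algebraic integer between $1$ and $\rad(a)$.
Hence the monomials $u=a_iX^iY^j$ are integral and satisfy
\begin{equation}\label{eqn:mono}
\|u\|\leq\rho^{1+\wt(u)} .
\end{equation}

\section{A Function with Simple Poles at Infinity}\label{sec:phi}

Let $\tilde C$ be the smooth projective model of $C$ over $\C$. A point of
$\tilde C$, or of a finite cover of $\tilde C$, is \emph{infinite} if it is a
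pole of $Y$, and \emph{finite} otherwise. The function $X$ is regular at the
finite points, and $k\ord(X)=l\ord(Y)$ at the infinite ones. The next lemma is
the only place where the positivity of the genus is used.

\begin{lem}\label{lem:phi}
There is a monomial $\phi=a_iX^iY^j$, with $0\leq i<k$ and $|j|\leq l$, such that
\begin{enumerate}
\item[(i)] $\wt(\phi)\leq 1$ and $\|\phi\|\leq\rho^2$;
\item[(ii)] there is no rational function $v$ on $\tilde C$ for which $v$ is
regular at all finite points and $v-\phi$ is regular at all infinite points.
\end{enumerate}
\end{lem}
\begin{proof}
Write $k=ek'$ and $l=el'$ with $e=\gcd(k,l)$, and let $\psi=\xi^{k'}/Y^{l'}$.
At an infinite point the order of $Y$ is divisible by $k'$. As $Y\to+\infty$,
the $k$ values of $\xi/Y^{l/k}$ tend to the $k$ distinct $k$th roots of $b$. So
every $e$th root of $b$ is the value of $\psi$ at some infinite point. Since $Y$
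has degree $k=ek'$, there are exactly $e$ infinite points, $\psi$ takes
distinct non-zero finite values at them, and at each of them $Y$ and $X$ have
poles of orders $k'$ and $l'$.

Choose integers $i_0$, $j_0$ with $0\leq i_0<k'$ and $i_0l'+j_0k'=1$. For
$0\leq\nu<e$ let $\phi_\nu=a_iX^iY^j$, where $i=i_0+\nu k'$ and $j=j_0-\nu l'$.
These monomials have weight $1/k'$, so they satisfy $|j|\leq l$ and, by
\eqref{eqn:mono}, condition (i). They have simple poles at the infinite points,
and $\phi_\nu$ is a constant multiple of $\psi^\nu\phi_0$. By Vandermonde's
determinant their polar parts at infinity are linearly independent. If none of
them satisfied (ii), the Riemann--Roch space of the sum of the $e$ infinite
points would have dimension $e+1$. This is impossible on a curve of positive
genus.
\end{proof}

We fix such a function $\phi$.

\section{Auxiliary Polynomials}\label{sec:aux}

We now construct integer polynomials in $X$, $Y$, $W$ of arbitrarily large
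degree in $W$, whose weight remains bounded after the substitution $W=\phi+Z$.

\begin{lem}\label{lem:G}
Let $u=u^+$ be an integral element of $A$ of weight at most $2l$, and let
$n\geq 0$. There is a polynomial
\[
G_{u,n}(W)=uW^n+g_1W^{n-1}+\dots+g_n,
\]
with $g_m\in\Z[X,Y]$ of weight at most $2l+n$, such that in $A[Z]$
\begin{equation}\label{eqn:G}
G_{u,n}(\phi+Z)=\sum_{m=0}^n r_mZ^{n-m},
\end{equation}
where $r_0=u$ and, for $m\geq 1$,
\[
\wt(r_m)<l,\qquad \|r_m\|\leq\|u\|\,(2n\rho^2)^m .
\]
\end{lem}
\begin{proof}
The coefficient of $W^{n-m}$ in $\sum_m r_m(W-\phi)^{n-m}$ is $r_m+s_m$, where
\[
s_m=\sum_{h=1}^m\binom{n-m+h}{h}\,r_{m-h}\,(-\phi)^h .
\]
Starting from $r_0=u$, define recursively $r_m=-s_m^-$ and $g_m=s_m^+$. Then
\eqref{eqn:G} holds. By Lemma~\ref{lem:norm} all these elements are integral,
and their weights are as stated. Finally, by induction,
\[
\|r_m\|\leq\|s_m\|\leq\|u\|\sum_{h=1}^m(n\rho^2)^h(2n\rho^2)^{m-h}
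\leq\|u\|\,(2n\rho^2)^m . \qedhere
\]
\end{proof}

These polynomials stay independent on every curve lying over $C$.

\begin{lem}\label{lem:indep}
Let $D\to\tilde C$ be a finite morphism of smooth irreducible projective curves
over $\C$, and let $w$ be any rational function on $D$. For at least one
$u\in\{Y^l,Y^l+1\}$, the functions $G_{u,n}(w)$, $n=0,1,2,\dotsc$, are linearly
independent over $\C$.
\end{lem}
\begin{proof}
Suppose that $w$ has a pole at a finite point. Choose $u$ not vanishing there.
The $g_m$ are regular at that point, so $G_{u,n}(w)$ has order $n\ord(w)$, and
these orders are distinct.

Suppose next that $z=w-\phi$ has a pole at an infinite point, and take $u=Y^l$.
The functions $r_m/u$ are regular there. By \eqref{eqn:G} the function
$G_{u,n}(w)/u$ has order $n\ord(z)$, and again the orders are distinct.

If neither case occurs, let $v$ be the trace of $w$ to $\tilde C$ divided by the
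degree of the morphism. Then $v$ is regular at the finite points. The function
$v-\phi$ is the normalised trace of $z$, so it is regular at the infinite points.
This contradicts Lemma~\ref{lem:phi}.
\end{proof}

\section{The Determinant Method I}\label{sec:detI}

We use the argument of Bombieri and Pila in the following form.

\begin{lem}\label{lem:det}
Let $r\geq 2$ and $B\geq 1$. Let $F_1,\dots,F_r$ be integer-valued functions on a
set $\cP$, of absolute value at most $B$. Suppose that there is a complex vector
space $U$ of functions on $\cP$, of dimension at most $r/2$, such that each $F_i$
is uniformly within $(4rB)^{-2}$ of an element of $U$. Then a non-trivial
$\Z$-linear combination of the $F_i$ vanishes on $\cP$.
\end{lem}
\begin{proof}
Take any $P_1,\dots,P_r\in\cP$. In $\det(F_i(P_j))$ write each $F_i$ as an element
of $U$ plus an error, and expand into $2^r$ determinants. Those containing more
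than $r/2$ elements of $U$ vanish. Each of the others contains at least $r/2$
errors, so its absolute value is at most $r!\,(2B)^r(4rB)^{-r}$. Thus the
integer $\det(F_i(P_j))$ has absolute value at most $r!/r^r<1$, and is zero.
\end{proof}

We shall count the integral points with $M\leq|Y|\leq 2M$, where $M\geq R^{c_0}$
and $c_0$ is a large absolute constant. Put
\[
S=R\log M,\qquad J=\Bigl\lceil\frac{l\log M}{\log S}\Bigr\rceil,\qquad
E=\lceil S^{18000}\rceil .
\]
By the choice of $c_0$ we may suppose that $S$ exceeds any given absolute
constant, and that $M\geq S^{1000}$. In particular
\begin{equation}\label{eqn:par}
\rho^3\leq M,\qquad 2000\leq J\leq S,\qquad M^l\leq S^J\leq M^{2l}.
\end{equation}

Let $\cU$ be the set of the $kl$ monomials $a_iX^iY^j$ with $0\leq i<k$ and
$0\leq j<l$. Suppose that $u\in\cU\cup\{Y^l,Y^l+1\}$ and $n<J$. Then
$\|u\|\leq\rho^{2l+1}\leq M^l$ and $2n\rho^2\leq S^6$, so the coefficients in
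\eqref{eqn:G} satisfy
\begin{equation}\label{eqn:coef}
\sum_m\|r_m\|\leq M^lS^{7J}\leq M^{15l}.
\end{equation}
They have weight at most $2l$. Hence Lemma~\ref{lem:norm} gives, for
$P\in C(\C)$ and $z\in\C$,
\begin{equation}\label{eqn:size}
|G_{u,n}(P,\phi(P)+z)|\leq M^{19l}
\qquad\text{if } \rho\leq|Y(P)|\leq 3M \text{ and } |z|\leq S .
\end{equation}
We shall apply Lemma~\ref{lem:det} with $B=M^{19l}$ and $r\leq S^3$. An
approximation to within $M^{-40l}$ is therefore sufficient.

For an integral point $P$ with $M\leq|Y(P)|\leq 2M$ put
\[
w_P=\lceil\phi(P)\rceil\in\Z,\qquad z_P=w_P-\phi(P)\in[0,1).
\]
Divide $[0,1)$ into $E$ intervals $[z_0,z_0+1/E)$. Fix one of them, and let $\cP$
be the set of those $P$ for which $z_P$ lies in it.

\begin{prop}\label{prop:I}
There is a non-trivial $\Z$-linear combination $G$ of the polynomials $G_{u,n}$,
with $u\in\cU$ and $0\leq n<J$, such that $G(P,w_P)=0$ for all $P\in\cP$.
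\end{prop}
\begin{proof}
The $klJ$ functions $P\mapsto G_{u,n}(P,w_P)$ are integer-valued and satisfy
\eqref{eqn:size}. Expand \eqref{eqn:G} about $z_0$, in the form
\[
G_{u,n}(\phi+Z)=\sum_{i,j,h}c_{ijh}\,\xi^iY^j(Z-z_0)^h \qquad(0\leq i<k).
\]
Only monomials $\xi^iY^j$ of weight at most $2l$ occur, and by \eqref{eqn:coef}
\[
\sum|c_{ijh}|\,\sigma^i\rho^j\leq 2^JM^{15l}\leq M^{17l}.
\]
For $P\in\cP$ the number $\lambda=|Y(P)|/\rho$ lies between $M^{1/2}$ and $M$. By
Lemma~\ref{lem:norm}, the value of $\xi^iY^j(Z-z_0)^h$ at $(P,z_P)$ is at most
$\sigma^i\rho^j\lambda^{il/k+j}E^{-h}$ in absolute value. By \eqref{eqn:par} the
factor $\lambda^{il/k+j}E^{-h}$ is at most $M^{-57l}$ if either $il/k+j<-114l$ or
$h\geq J/300$. So discarding all such terms causes an error of at most
$M^{-40l}$.

The monomials that remain belong to a set which is independent of $u$ and $n$,
and whose size is at most
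\[
k(116l+1)(J/300+1)\leq klJ/2 .
\]
Now apply Lemma~\ref{lem:det}.
\end{proof}

\section{The Determinant Method II}\label{sec:detII}

We keep the notation of Section~\ref{sec:detI}. Nothing below depends on the
size of the coefficients of $G$.

\begin{prop}\label{prop:II}
We have $\#\cP\leq S^{16}E$.
\end{prop}
\begin{proof}
The leading coefficient $u_G$ of $G$, as a polynomial in $W$, is a non-trivial
linear combination of the elements of $\cU$. It is thus a non-zero function on
$\tilde C$, with at most $2kl$ zeros. We set aside the points of $\cP$ at which it
vanishes.

Factor $G/u_G$ into monic irreducible polynomials over $\C(\tilde C)$. There are
fewer than $J$ factors. Each defines a smooth irreducible projective curve $D$,
of degree less than $J$ over $\tilde C$, and a function $w$ on $D$ with $G(w)=0$
and $\C(D)=\C(X,Y,w)$. The coefficients of the factors are regular at every finite
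point of $\tilde C$ at which $u_G\neq 0$. Hence each remaining $P\in\cP$ lifts to a
point of one of the curves $D$ at which $w$ takes the value $w_P$. We fix $D$, put
$z=w-\phi$, and count the points of $\cP$ that lift to $D$.

\smallskip
\emph{Degrees.} On $D$ the functions $X$ and $Y$ have degree at most
$lJ\leq S^2$, and $\phi$ has degree at most $2S^3$. Let $(Y)_\infty$ be the polar
divisor of $Y$. The coefficients of our polynomials $G_{u,n}$, and of $G$, have
weight at most $3S$, so their poles are bounded by $3S(Y)_\infty$. The equation
$G(w)=0$ shows that the poles of $w$ are bounded by the effective divisor
$\operatorname{div}(u_G)+3S(Y)_\infty$. Therefore $\deg w\leq 3S^3$ and
$\deg z\leq 5S^3$, and any linear combination of the $G_{u,n}(w)$ with $n<J$ has
degree at most $4S^4$.

For a suitable constant $\gamma$ the field $\C(D)$ is generated by $Y$ and
$w+\gamma X$. By Riemann's inequality $D$ has genus at most $4S^5$, and by the
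Riemann--Hurwitz formula $Y$ has at most $10S^5$ critical values. Let
$\Sigma\subset\C$ consist of $0$, the finite critical values of $Y$, and the finite
values of $Y$ at the points where $z\in\{2,3,\infty\}$. We may assume that some
point of $\cP$ lifts to $D$, so that $z$ is not identically $2$ or $3$. Then
$\#\Sigma\leq S^6$.

\smallskip
\emph{A covering by discs.} Let $\delta(y)$ be the distance from $y$ to $\Sigma$.
At most $2kS^6$ integral points have $\delta(Y)<1$. The integers $y$ with
$M\leq|y|\leq 2M$ and $\delta(y)\geq 1$ can be covered by discs
\begin{equation}\label{eqn:disc}
|y-y_0|\leq\delta(y_0)/E,
\end{equation}
by taking each new centre $y_0$ to be such an integer not yet covered. Consider
the centres which have a given nearest point in $\Sigma$ and satisfy
$2^\nu\leq\delta(y_0)<2^{\nu+1}$. They lie in an interval of length $2^{\nu+2}$ and
are more than $2^\nu/E$ apart, so there are at most $4E+1$ of them. As
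$1\leq\delta(y_0)\leq 2M$, the number of discs is at most $S^8E$.

\smallskip
\emph{Counting on one sheet.} Fix a centre $y_0$ and write $\delta=\delta(y_0)$. Over
the disc $|y-y_0|<\delta$ the map $Y$ is unramified, and $D$ splits into at most
$S^2$ sheets. On each sheet $z$ is a holomorphic function of $y$ omitting the values
$2$ and $3$. Consider a sheet which contains a lifted point above the disc
\eqref{eqn:disc}. At that point $0\leq z<1$. By Schottky's theorem, $|z|$ is bounded
by an absolute constant, and hence by $S$, for $|y-y_0|\leq\delta/2$. Since
$0\in\Sigma$, we also have $M/2\leq|y|\leq 3M$ there.

Choose $u$ as in Lemma~\ref{lem:indep}. By \eqref{eqn:size}, the $J$ holomorphic
functions $G_{u,n}(w)$, $0\leq n<J$, are bounded by $M^{19l}$ on our sheet for
$|y-y_0|\leq\delta/2$. By Cauchy's estimates, on the disc \eqref{eqn:disc} they differ
from polynomials in $y$ of degree less than $\lfloor J/2\rfloor$ by at most
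\[
2M^{19l}(2/E)^{\lfloor J/2\rfloor}\leq M^{-40l}.
\]
They take integer values at the lifted points. By Lemma~\ref{lem:det}, some
non-trivial linear combination of them vanishes at all lifted points of this sheet
above \eqref{eqn:disc}. By Lemma~\ref{lem:indep} this combination is a non-zero
function on $D$. So there are at most $4S^4$ such points.

Summing over the curves, discs and sheets, we obtain
\[
\#\cP\leq 2kl+J\bigl(2kS^6+S^8E\cdot S^2\cdot 4S^4\bigr)\leq S^{16}E. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:R}
Let $(f,g)$ be an $R$-bounded pair such that $f(X)-g(Y)$ is absolutely irreducible
and $C$ has positive genus. For $N\geq 3$, the number of integral points on $C$ with
$|Y|\leq N$ is at most $(R\log N)^c$.
\end{thm}
\begin{proof}
At most $k(2R^{c_0}+1)$ integral points have $|Y|\leq R^{c_0}$. The others fall into at
most $2\log N$ ranges $M\leq|Y|\leq 2M$ with $R^{c_0}\leq M\leq N$. By
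Proposition~\ref{prop:II} each range contains at most $S^{16}E^2$ points, and
$S\leq R\log N$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:prod}}\label{sec:proofs}

For Theorem~\ref{thm:main}, we may interchange the variables and change signs so
that $k=\deg f\leq l=\deg g$ and the leading coefficient $q$ of $f$ is positive. As
the genus is positive, $k\geq 2$. Consider the integer polynomials
\[
f^*(X)=q^lf(X),\qquad g^*(Y)=q^lg(Y/q).
\]
For this pair $a=q^{l+1}$ and $\theta=q^{(l+1)/k}$. If $\alpha$ is a root of $f$, then
$q\alpha$ is an algebraic integer, and hence so is $\theta\alpha$. The roots of $f$ and
$g$ have absolute value at most $2H$. Thus $|\theta\alpha|\leq(2H^3)^{l/k}$, and the roots
of $g^*$ have absolute value at most $2H^2$. The leading coefficient of $g^*$ is that
of $g$. It follows that $(f^*,g^*)$ is $R$-bounded with $R=2dH^3$. The map
$(X,Y)\mapsto(X,qY)$ is an isomorphism from $C$ to the curve $f^*(X)=g^*(Y)$ and
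preserves integrality. Theorem~\ref{thm:R}, with $HN$ in place of $N$, now gives
Theorem~\ref{thm:main}.

For Theorem~\ref{thm:prod}, note that $m\leq x$ and $l!\leq x$, so that there are
$O((\log x)^2)$ possible pairs $(k,l)$, each with $l=O(\log x)$. The pair
$((X)_k,(Y)_l)$ is $l$-bounded. It remains to apply Lemma~\ref{lem:BST} and
Theorem~\ref{thm:R}.

\section{Proof of Theorem~\ref{thm:binom}}\label{sec:pascal}

Equation \eqref{eqn:binom} can be written as $(l!/k!)(n)_k=(m)_l$. Here
$a=l!/k!\leq l^{l-k}$, so $|\theta\alpha_i|\leq l^{l/k}$, while
$\rad(a)\leq\prod_{p\leq l}p\leq 4^l$. The pair is therefore $4^l$-bounded, and
Lemma~\ref{lem:BST} and Theorem~\ref{thm:R} give the following.

\begin{prop}\label{prop:small}
For given $2\leq k<l$ and $x\geq 3$, equation \eqref{eqn:binom} has at most
$(4^l\log x)^c$ solutions with common value at most $x$.
\end{prop}

For large lower indices we use the determinant method in its usual form. Put
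$V_k(X)=X$ if $k$ is odd and $V_k(X)=X(X-k+1)$ if $k$ is even. Then
\[
\binom Xk=p_k(V_k(X)),
\]
where $p_k$ is a polynomial of degree $\nu(k)=k$ or $k/2$ respectively.

\begin{lem}\label{lem:galois}
The critical values of $p_k$ lie in $[-1,1]$. If $k_2,\dots,k_s$ are distinct integers
greater than $14$, and $v_i$ is a root of $p_{k_i}(V)=\tau$ in an algebraic closure of
$\C(\tau)$, then $\C(\tau,v_2,\dots,v_s)$ has degree $\prod_i\nu(k_i)$ over $\C(\tau)$.
\end{lem}
\begin{proof}
The polynomial $\binom Xk$ has one critical point in each interval $(j,j+1)$ with
$0\leq j\leq k-2$. Let $\mu_j$ be the maximum of its absolute value on that interval.
Then $\mu_j\leq(j+1)!\,(k-1-j)!/k!\leq 1$. From
$\binom{X+1}k\big/\binom Xk=(X+1)/(X+1-k)$ we get $\mu_{j+1}<\mu_j$ for $j+2\leq k/2$.
Together with the symmetry $\binom{k-1-X}k=(-1)^k\binom Xk$, this shows that $p_k$ has
$\nu(k)-1$ distinct critical values. The Galois group of $p_k(V)-\tau$ over $\C(\tau)$ is
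thus transitive and generated by transpositions, and so is the symmetric group.

Let $\cG$ be the Galois group of $\prod_i(p_{k_i}(V)-\tau)$. Its commutator subgroup $\cG'$
lies in the product of the alternating groups $A_{\nu(k_i)}$ and maps onto each factor.
Suppose that it does not map onto the product of the $i$th and $j$th factors. By
Goursat's lemma its image there is the graph of an isomorphism. As the degrees exceed
$6$, we can number the roots so that this image is the diagonal. The image of $\cG$
normalises it, and is therefore diagonal too. So $\cG$ is intransitive on pairs of roots,
which means that $p_{k_i}(V)-p_{k_j}(V')$ is reducible. But then
$\binom X{k_i}-\binom Y{k_j}$ is reducible, contrary to Lemma~\ref{lem:BST}.

A subgroup of a finite product of non-abelian finite simple groups which maps onto
every product of two factors is the whole product \cite[Lemma 3.3]{Ribet}. Hence $\cG$ is
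transitive on the tuples $(v_2,\dots,v_s)$.
\end{proof}

We can now prove Theorem~\ref{thm:binom}. Put $T=\log x$ and $L=14T^{1/s}$. Suppose that
\[
t=\binom{n_1}{k_1}=\dots=\binom{n_s}{k_s}\leq x,\qquad
2\leq k_1<\dots<k_s,\quad 2k_i\leq n_i .
\]
Since $2^{k_i}\leq t$, we have $k_i\leq 2T$. By Proposition~\ref{prop:small}, the number of
$t$ for which $k_2\leq L$ is at most $L^2(4^LT)^c$, which is within the required bound.

Now fix one of the at most $(2T)^s$ tuples $(k_2,\dots,k_s)$ with $k_2>L$, and put
\[
r=\prod_{i=2}^s\nu(k_i),\qquad B=\prod_{i=2}^s 2x\,(3k_i)^{k_i},\qquad
K=2(32r^2B^3)^{3/r}.
\]
We have $k_i\leq 2r$ and $r\geq(L/2)^{s-1}\geq sT^{1-1/s}$. Hence
\begin{equation}\label{eqn:K}
\log K\leq c\,(s\log T+T^{1/s}).
\end{equation}

Cover $[6,x]$ by $O(KT)$ intervals $[t_0,t_0+t_0/(2K)]$ with $6\leq t_0\leq x$, and fix one
of them. The disc $|\tau-t_0|\leq t_0/2$ contains no critical value of any $p_{k_i}$. So the
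largest real root of $p_{k_i}(V)=\tau$ extends to a holomorphic function $v_i(\tau)$ on this
disc. For each $t$ in the interval that we are counting, $v_i(t)=V_{k_i}(n_i)$ is an integer.

If $|\binom Xk|\leq 2x$ then $|X|\leq 2k(2x)^{1/k}$. Hence the $r$ monomials
\[
v_2^{e_2}\cdots v_s^{e_s},\qquad 0\leq e_i<\nu(k_i),
\]
are bounded by $B$ on the disc. On our interval they differ from polynomials in $\tau$ of
degree less than $\lfloor r/2\rfloor$ by at most $2BK^{-\lfloor r/2\rfloor}\leq(4rB)^{-2}$. By
Lemma~\ref{lem:det}, a non-trivial linear combination of them vanishes at every $t$ in the
interval that we are counting. By Lemma~\ref{lem:galois} this combination is a non-zero
algebraic function. It is integral over $\C[\tau]$, and each of its $r$ conjugates is
$O(|\tau|^{s})$ at infinity. Its norm is therefore a non-zero polynomial in $\tau$ of degree at
most $sr$.

Thus each interval contributes at most $sr\leq s(2T)^s$ values of $t$. Summing over the
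intervals and the tuples, and using \eqref{eqn:K}, we obtain the bound
$T^{cs}\exp(cT^{1/s})$. Finally, each $t\leq x$ accounts for at most $(2T)^2$ solutions of
\eqref{eqn:binom}. The case $s=2$ therefore gives the first assertion of
Theorem~\ref{thm:binom}.

\end{document}
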